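\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ATF}{ATF}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\renewcommand{\qed}{\hfill$\square$\medskip}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{Combination theorems and orderability\\ for affine tree-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
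We prove that a group with a free isometric action on a $\Lambda$-tree is locally indicable, which answers Chiswell's question of whether such groups are right-orderable. It follows that a group has a free affine action on some $\Lambda$-tree exactly when it is left-orderable. This yields a necessary and sufficient combination theorem for affine tree-free groups with arbitrary edge groups. When each edge group is cyclic, or is abelian and acts by isometries, no compatibility condition is needed.

We also determine when essentially free actions of vertex groups extend to an essentially free action of the fundamental group, for edge groups that are isometric end stabilisers. This removes from O~Rourke's combination theorem both the assumption that edge groups are cyclic and the bound on the number of conjugate edge groups at a vertex.
\end{abstract}

\section{Introduction}

A combination theorem gives conditions under which a property of the vertex groups of a graph of groups passes to the fundamental group. The property studied here is that of acting freely on a $\Lambda$-tree, for some ordered abelian group $\Lambda$. Throughout, free actions are understood to be without inversions. Our reference for $\Lambda$-trees is \cite{Chiswell-book}.

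Let $\Aut^+(\Lambda)$ be the group of order-preserving automorphisms of $\Lambda$. An action of $G$ on a $\Lambda$-tree is \emph{affine} if $d(gx,gy)=\beta_gd(x,y)$ for a homomorphism $\beta:G\to\Aut^+(\Lambda)$; see \cite{OR-affine}. We call subgroups of $\ker\beta$ \emph{isometric}. A group is ITF if it has a free isometric action on some $\Lambda$-tree, and ATF if it has a free affine one. It is $\ATF^e$ if the affine action can be chosen \emph{essentially free}, a stronger condition recalled in \S\ref{sec-ess}.

Bass \cite{Bass} showed how to combine isometric actions when the translation lengths on the two sides of each edge agree. O~Rourke \cite{OR-comb} extended this to affine actions, where dilations can be used to make the lengths agree. His principal result on free actions \cite[Theorem 3.14]{OR-comb} states that the fundamental group $\Gamma$ of a graph of groups is $\ATF^e$ if the vertex groups have essentially free actions and
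\begin{enumerate}
\item[(i)] the edge groups are end stabilisers in the adjacent vertex groups;
\item[(ii)] they are isometric;
\item[(iii)] they are cyclic;
\item[(iv)] no three non-trivial edge groups at a vertex are conjugate in the vertex group;
\item[(v)] no non-trivial element of an edge group is conjugate in $\Gamma$ to its inverse.
\end{enumerate}
Later work \cite{OR-linear} supplies many more $\ATF^e$ groups, by means of actions on lines.

We show that if a free action is all that is wanted, then (iii) suffices on its own, and so does (ii) for abelian edge groups.

\begin{theorem}\label{main-free}
Let $\Gamma$ be the fundamental group of a graph of groups in which every vertex group has a free affine action. Suppose that each edge group is either cyclic, or abelian and isometric at both of its ends. Then $\Gamma$ is ATF.
\end{theorem}

This is a case of Theorem~\ref{criterion}, a necessary and sufficient condition that allows arbitrary edge groups. Both rest on the following description of the class ATF.

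\begin{theorem}\label{main-order}
\begin{enumerate}
\item Every ITF group is locally indicable.
\item A group is ATF if and only if it is left-orderable.
\end{enumerate}
\end{theorem}

The `if' half of (b) is \cite[Proposition 3.3]{OR-comb}, and the work lies in (a). Chiswell asked whether ITF groups are orderable, or at least right-orderable \cite[\S5.5, Question 3]{Chiswell-book}. They need not be orderable \cite{OR-notord}. Right-orderability, which is equivalent to left-orderability, was proved for $\Lambda=\R^n$ by Chiswell \cite{Chiswell-ro}, using Guirardel's work \cite{Gui-limit}, and for finitely presented groups by Kharlampovich, Myasnikov and Serbin \cite{KMS}. Both proofs use a finite hierarchy of splittings, which is not known to exist for a general finitely generated ITF group. Part (a) gives right-orderability with no restriction on the group or on $\Lambda$, and its proof does not need a hierarchy to terminate.

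The actions provided by Theorem~\ref{main-free} bear no relation to the given vertex actions, and are not essentially free. Our second combination theorem has neither drawback. An isometric end stabiliser acts on a line by translations, and so carries two opposite \emph{translation orders}. We say that an action on a $\Lambda$-tree $(X,d)$ \emph{extends} an action of a subgroup on a $\Lambda'$-tree $(X',d')$ if there are an order-preserving embedding $h:\Lambda'\to\Lambda$ and an equivariant map $\iota:X'\to X$ with $d(\iota x,\iota y)=hd'(x,y)$.

\begin{theorem}\label{main-ess}
Let $\Gamma$ be the fundamental group of a graph of groups $(\G,Y)$, and let each vertex group $\G(y)$ have an essentially free affine action on a $\Lambda_y$-tree $X_y$. Suppose that each non-trivial edge group is, at both of its ends, an isometric end stabiliser. The following are equivalent.
\begin{enumerate}
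\item $\Gamma$ has an essentially free affine action that extends all the given actions.
\item Each non-trivial edge group receives the same pair of translation orders from its two ends, and no element of its normaliser in $\Gamma$ interchanges these orders.
\end{enumerate}
\end{theorem}

For cyclic edge groups (b) is just (v). Thus O~Rourke's conclusion holds without (iv), and (iii) can be dropped once (v) is replaced by (b). Unlike \cite{OR-comb}, we do not obtain $\Lambda$ in the form $\Z\times\Lambda_0$. In fact, without (iv) the group $\Lambda$ may be forced to have infinite rank even when the vertex groups are free.

Theorem~\ref{main-order}(a) is proved in \S\ref{sec-li}, and its consequences for ATF groups in \S\ref{sec-atf}. Theorem~\ref{main-ess} is proved in \S\ref{sec-ess}, independently of these results. In \S\ref{sec-ex} we show that the word `isometric' cannot be deleted from Theorem~\ref{main-free} or from Theorem~\ref{main-ess}.

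\section{Free isometric actions and local indicability}\label{sec-li}

In this section $G$ has a free isometric action on a $\Lambda$-tree $X$. We write $A_g$ and $\ell(g)$ for the axis and translation length of $g$. The following facts, in which $g,h\neq1$ and $n\neq0$, can be found in \cite[Chapters 3 and 5]{Chiswell-book}; see also \cite[\S2]{Gui-limit}.
\begin{enumerate}
\item[(F1)] $A_g$ is a closed, maximal linear subtree, $A_{g^n}=A_g$, $\ell(g^n)=|n|\ell(g)>0$, and $d(x,gx)=\ell(g)+2d(x,A_g)$.
\item[(F2)] If $A_g\cap A_h=\emptyset$ then $\ell(gh)=\ell(g)+\ell(h)+2d(A_g,A_h)$.
\item[(F3)] $g$ and $h$ commute if and only if $A_g=A_h$. This is the case whenever $A_g\cap A_h$ contains a segment of length $\ell(g)+\ell(h)$.
\item[(F4)] $G$ is torsion-free. Its maximal abelian subgroups are malnormal, and distinct ones meet trivially.
\end{enumerate}
A subgroup $C$ of $H$ is \emph{root-closed} if $h\in H$ and $h^n\in C$ with $n\neq0$ imply $h\in C$.

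\subsection{Splittings of ITF groups}

A \emph{transverse covering} of an $\R$-tree is a family of non-degenerate closed subtrees, any two sharing at most one point, such that each arc is covered by finitely many of them. Its \emph{skeleton} is the simplicial tree whose vertices are the members of the family and the points lying in at least two members, with edges given by incidence. If the covering is invariant under a minimal action, the action on the skeleton is minimal \cite[Lemma 4.9]{Gui-limit}. We use the following case of \cite[Main Theorem]{Gui-actions}, which goes back to Sela \cite{Sela}.

\begin{theorem}[Sela, Guirardel]\label{structure}
Let a finitely generated group $H$ act minimally by isometries on an $\R$-tree $W$, with no global fixed point. Suppose that tripods have trivial pointwise stabiliser, and that an arc with non-trivial pointwise stabiliser has the same pointwise stabiliser as each of its subarcs. Then either $H$ splits over the trivial group, or $W$ has an invariant transverse covering in which each member $Z$ is simplicial, or a line, or of Seifert type. The last means that the stabiliser of $Z$, modulo the kernel of its action on $Z$, is the fundamental group of a compact $2$-orbifold, and that $Z$ is dual to an arational measured foliation on it.
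\end{theorem}

The next lemma adapts the analysis of $\R^n$-trees in \cite[\S5]{Gui-limit}.

\begin{lemma}\label{splitting}
A finitely generated non-abelian subgroup $H$ of $G$ acts on a simplicial tree, without inversions or a global fixed vertex, so that the edge stabilisers are abelian and root-closed in $H$.
\end{lemma}

\pf
By Hahn's theorem and base change we may assume that $\Lambda$ is a lexicographic product of copies of $\R$. Let $S\not\ni1$ be a finite generating set of $H$, and let $\mu$ be the largest of the lengths $\ell(s)$, $\ell(st)$ with $s,t\in S$. By (F1) and (F2) the subtrees $\{x:d(x,sx)\leq\mu\}$ meet pairwise, so they have a common point $x_0$. Let $\Lambda'$ be the convex subgroup generated by $\mu$, and $\Lambda''$ its largest proper convex subgroup, so that $\Lambda'/\Lambda''\cong\R$. The subtree $X'=\{x:d(x_0,x)\in\Lambda'\}$ is $H$-invariant. Identifying points whose distance lies in $\Lambda''$ turns it into an $\R$-tree, on which an element of length $\mu$ is hyperbolic. Let $W$ be the minimal $H$-invariant subtree of this $\R$-tree.

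By (F1), the fixed set $\Fix(g)\subseteq W$ of $g\neq1$ is empty unless $\ell(g)\in\Lambda''$, and then it is the part of the image of $A_g\cap X'$ that lies in $W$. With (F3) this gives, for $g,h\neq1$ and $n\neq0$:
\begin{enumerate}
\item[($*$)] $\Fix(g)$ is linear and equals $\Fix(g^n)$. If $\Fix(g)\cap\Fix(h)$ contains an arc, then $gh=hg$ and $\Fix(g)=\Fix(h)$.
\end{enumerate}
So Theorem~\ref{structure} applies. The trivial group is root-closed, so we may assume that $W$ has a transverse covering as described there. We replace each simplicial member by the family of its edges.

Suppose first that some member $Z$ is linear. By ($*$) no element acts on $Z$ as a reflection, and the pointwise stabiliser $C$ of $Z$ is abelian and root-closed. If $Z=W$ then $C$ is normal and $H/C$ is abelian, so $H$ is abelian by (F4). Hence $Z\neq W$, and the skeleton has an edge at $Z$. The stabiliser of this edge is $C$. Collapsing all edges outside its orbit gives the required tree, because the skeleton is minimal.

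Otherwise there is a non-linear member $Z$ of Seifert type. Its stabiliser $H_Z$ acts faithfully by ($*$) and is torsion-free, so $H_Z=\pi_1\Sigma$ for a compact surface $\Sigma$. By arationality, the non-trivial subgroups of $H_Z$ that fix a point of $Z$ are peripheral. Spheres with at most three holes and projective planes with at most two holes carry no arational foliation. Therefore $\Sigma$ contains a two-sided simple closed curve that is not boundary parallel and bounds neither a disc nor a M\"obius band. The corresponding subgroup $\langle c\rangle$ is root-closed in $H_Z$. The curve splits $H_Z$ relative to the incident edge groups of the skeleton, so $H$ splits over $\langle c\rangle$. Finally, if $1\neq g^n\in\langle c\rangle$ then $g$ preserves the axis of $c$ in $W$. This axis lies in $Z$, so $gZ=Z$, and hence $g\in\langle c\rangle$.
\qed

We now pass to a version of the tree of cylinders of Guirardel and Levitt \cite{GL}.

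\begin{lemma}\label{bipartite}
A finitely generated non-abelian subgroup $H$ of $G$ acts on a simplicial tree $T$, preserving a bipartition $V_0\sqcup V_1$ of its vertices, in such a way that
\begin{enumerate}
\item[(T1)] $H$ fixes no vertex;
\item[(T2)] vertices in $V_0$ have abelian stabilisers, and an abelian subgroup that fixes a vertex fixes one in $V_0$;
\item[(T3)] vertices in $V_1$ have root-closed stabilisers;
\item[(T4)] no non-trivial element preserves a pair of distinct edges at a vertex in $V_1$.
\end{enumerate}
\end{lemma}

\pf
Let $T_0$ be given by Lemma~\ref{splitting}. For a maximal abelian subgroup $A$ of $H$, let $T_A$ be the union of the fixed sets in $T_0$ of the non-trivial elements of $A$. Commuting elliptic elements have a common fixed vertex, so $T_A$ is empty or a subtree. Let $V_0$ consist of the $A$ with $T_A\neq\emptyset$ and the edges of $T_0$ with trivial stabiliser. It indexes a family of subtrees in which each edge of $T_0$ occurs exactly once. Let $V_1$ be the vertex set of $T_0$, and join each vertex to the subtrees of the family that contain it. The resulting graph $T$ is a tree.

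The stabiliser of $A\in V_0$ is $A$, by (F4), and (T1) and (T2) follow. If $1\neq g^n$ fixes $v\in V_1$, then $g$ fixes some vertex $w$ of $T_0$, and $g^n$ fixes $[v,w]$. Edge stabilisers of $T_0$ are root-closed, so $g$ fixes $v$. This is (T3). Lastly, the stabilisers of two distinct edges of $T$ at $v$ meet trivially, by (F4). An element preserving the pair therefore has trivial square, giving (T4).
\qed

A finitely generated abelian subgroup with no fixed vertex acts by translations on a line of $T$. This action is faithful by (T4), so the subgroup is infinite cyclic.

\subsection{Marked complexes}

Let $K$ be a field of characteristic zero. Fix a conjugation-invariant function $\tau:G\to K$ whose restriction to each abelian subgroup is an injective homomorphism into $(K,+)$. By (F4), such a function amounts to a choice of embedding for one maximal abelian subgroup in each conjugacy class, so it exists if $K$ is large enough. We will look for homomorphisms that are proportional to $\tau$ on abelian subgroups. The point of this is that an abelian edge group of any rank then imposes only one linear condition.

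A \emph{marked complex} consists of a finite connected $2$-complex $P$ whose $2$-cells are attached along edge paths, a subcomplex $Q$ containing every vertex, and a homomorphism $\phi:\pi_1P\to G$, subject to two conditions. Call the edges outside $Q$ \emph{long}. For connected $R\subseteq P$ let $\phi_R$ be the composite $\pi_1R\to\pi_1P\to G$, which is defined up to conjugacy, and call its image the \emph{image of $R$}. We require that
\begin{itemize}
\item each component of $Q$ has abelian image;
\item the boundary path of each $2$-cell runs over long edges at most three times in all.
\end{itemize}
Cohomology is taken with coefficients in $K$. If $R$ has abelian image then $\tau_R=\tau\circ\phi_R$ is a well-defined class in $H^1(R)$, which is zero only if that image is trivial. Put
\begin{align*}
\A(P)&=\{f\in H^1(P): f|_R\in K\tau_R\text{ for each component $R$ of $Q$}\},\\
\B(P)&=\{f\in H^1(P): f|_R\text{ vanishes on $\ker\phi_R$ for each component $R$ of $Q$}\}.
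\end{align*}
Let $b(P)=\dim\B(P)$, and let $c(P)$ be the number of $2$-cells that run over long edges exactly three times.

The proof of the next proposition uses Dunwoody's tracks \cite{Dunwoody}. The ideas of counting triangles, and of pushing peripheral subgroups towards ends of the tree, come from Delzant and Potyagailo \cite{DP}.

\begin{proposition}\label{marked}
If $(P,Q,\phi)$ is a marked complex and $\phi$ is non-trivial, then $\A(P)\neq0$.
\end{proposition}

\pf
Take a counterexample with $(c(P),b(P))$ lexicographically least, and let $H$ be the image of $\phi$. It is not abelian, since otherwise $0\neq\tau_P\in\A(P)$. Let $T$ be the $H$-tree of Lemma~\ref{bipartite}.

\medskip\noindent\emph{Simplifying $Q$.}
First add to $Q$ all $2$-cells that run over no long edge. Next, for each component $R$ of $Q$, with image $\Z^k$ say, take a cellular map inducing $\phi_R$ from $R$ to the $2$-skeleton of the standard $k$-torus. Replace $R$ by this $2$-skeleton, attaching the rest of $P$ by way of the map. The effect on $\pi_1P$ is to kill the kernels of the $\phi_R$, so $\A$, $b$ and $c$ are unchanged. We may thus assume that $\B(P)=H^1(P)$, and that each component with infinite cyclic image is a circle with one vertex.

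Call a component of $Q$ \emph{elliptic} if its image fixes a vertex of $T$. The other components are circles, by the remark after Lemma~\ref{bipartite}. For such a circle $K\tau_R=H^1(R)$, so it imposes no condition in the definition of $\A(P)$.

A $2$-cell outside $Q$ is a polygon whose boundary consists of $k$ long edges, $1\leq k\leq3$, separated by $k$ possibly trivial paths in $Q$, which we call its \emph{corners}. If the polygon has more than three sides, cut it into triangles along diagonals. When $k=3$, start by choosing a vertex in each corner and drawing the triangle they span. Then at most $c(P)$ triangles have their vertices in three different corners. Call these triangles \emph{central}.

\medskip\noindent\emph{A map to $T$.}
We define a $\phi$-equivariant map $\rho$ from the universal cover $\tilde P$ to $T$, sending vertices into $V_0$. Choose a lift $\tilde R$ of each component $R$ of $Q$. If $R$ is elliptic, send $\tilde R$ to a vertex of $V_0$ fixed by its stabiliser, using (T2). Otherwise $\tilde R$ is a line with vertices $a^nx$ ($n\in\Z$). In this case choose $z\in V_0$ on the axis of $\phi(a)$ and put $\rho(a^nx)=\phi(a)^{n+N}z$, where $N$ is a large integer.

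We claim that, for large $N$, the vertices of each non-central triangle of $\tilde P$ outside the lifts of $Q$ have collinear images. Two of them lie in the same corner. Either their images coincide, or as $N\to\infty$ these images move along an axis towards one of its ends, $\xi$. In the second case the third image is stationary or moves along some axis towards an end $\xi'$. If $\xi'=\xi$, all three images eventually lie on one ray. If not, the projection of the third image to the first axis eventually lies behind the other two. There are finitely many orbits of triangles, so the claim follows.

Fix such an $N$. Extend $\rho$ linearly over the remaining edges. Extend it over each remaining cell, which has at most three sides, by the usual collapse onto the tripod, segment or point spanned by the images of its vertices. By the claim, only central triangles can have their median in $V_1$.

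\medskip\noindent\emph{Cutting $P$.}
The preimage under $\rho$ of the midpoints of the edges of $T$ projects to finitely many disjoint two-sided tracks in $P$. They express $P$ as a graph of spaces over a finite bipartite graph $D$. Write $P_e$ for the track corresponding to an edge $e$ of $D$, and $P_x$ for the closed piece corresponding to a vertex $x$. We say that $x$ has \emph{type $i$} if the lifts of $P_x$ map to neighbourhoods of vertices in $V_i$. Tracks and pieces of type $0$ have abelian image, by (T2). Each elliptic component of $Q$ lies in a piece of type $0$.

A piece $P_w$ of type $1$ is itself a marked complex, with the adjacent tracks in the role of $Q$. Its long edges are subarcs of edges of the subdivided $P$. Its $2$-cells are quadrilaterals with two long edges, and hexagons with three, a hexagon being the middle of a triangle with median in $V_1$. Hence
\begin{equation}\label{count}
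\sum_{w\text{ of type }1}c(P_w)\leq c(P).
\end{equation}
Moreover, for $w$ of type $1$,
\begin{equation}\label{nohex}
\text{if $c(P_w)=0$ then $P_w$ has trivial image.}
\end{equation}
Indeed, each long edge of a lift of $P_w$ maps onto the segment joining the midpoints of two distinct edges at a vertex of $V_1$. The two long edges of a quadrilateral have the same image. In the absence of hexagons any two long edges of the lift are linked by a chain of quadrilaterals. So the stabiliser of the lift preserves a pair of edges, and (T4) applies.

\medskip\noindent\emph{Counting dimensions.}
Put $\A_w=\A(P_w)$ if $w$ has type $1$, and $\A_x=K\tau_{P_x}$ if $x$ is an edge or a vertex of type $0$. Restriction maps $\A_x$ into $\A_e$ whenever $e$ is an edge at $x$. A class in $H^1(P)$ whose restriction to every piece $P_x$ lies in $\A_x$ belongs to $\A(P)$, and so is zero. Since $H^1(D)$ embeds in $H^1(P)$ as the classes vanishing on all pieces, $D$ is a tree. By the Mayer--Vietoris sequence, classes on the pieces that agree on the tracks come from a class on $P$. Thus the only such compatible family $(f_x)$ with all $f_x\in\A_x$ is zero.

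Choose adjacent lifts to $\tilde P$ of the pieces and tracks, following the tree $D$, and let $H_x$ and $H_e$ be the images of their stabilisers. The groups $H_x$ generate $H$. Let $D^+$ be the subforest of $D$ formed by the vertices and edges with non-trivial image. It is not empty.

Let $D_0$ be a component of $D^+$. We have $\A_e=0$ for edges outside $D^+$, so a compatible family on $D_0$ extends by zero to one on $D$. Each edge of $D_0$ imposes one linear condition, and $D_0$ has fewer edges than vertices. Hence $\A_u=0$ for some vertex $u$ of $D_0$. As $H_u\neq1$, this vertex has type $1$, and $P_u$ is a counterexample to the proposition. By minimality $c(P_u)\geq c(P)$. Now (\ref{count}) and (\ref{nohex}) show that $c(P_u)=c(P)$ and that $u$ is the only vertex of type $1$ in $D^+$. Since $D_0$ was arbitrary, $D^+$ is a star with centre $u$.

\medskip\noindent\emph{The contradiction.}
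It remains to show that $b(P_u)<b(P)$. Consider the restriction map $r:H^1(P)\to H^1(P_u)$. A class $f\in\B(P_u)$ induces a homomorphism $H_e\to K$ for each edge $e=[u,x]$ of $D^+$. This extends to the abelian group $H_x$, and so gives a class on $P_x$. Taking the zero class on the pieces outside $D^+$, we obtain a compatible family. So the image of $r$ contains $\B(P_u)$.

The group $H_u$ fixes a vertex $v\in V_1$. If $H_x/H_e$ were finite for every edge $e=[u,x]$ of $D^+$, then $H$ would fix $v$ by (T3), contrary to (T1). Hence for one of these edges there is a non-zero homomorphism $H_x\to K$ vanishing on $H_e$. Extending it by zero gives a non-zero element of $\ker r$. Therefore $b(P)=\dim H^1(P)>b(P_u)$, contradicting minimality.
\qed

\subsection{Orders on ITF groups}

\begin{theorem}\label{character}
Every non-trivial finitely generated subgroup $H$ of $G$ has a non-zero homomorphism to $K$ whose restriction to each abelian subgroup of $H$ is a scalar multiple of $\tau$.
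\end{theorem}

\pf
Let $\phi:F\to H$ be an epimorphism from a free group of finite rank. We need a non-zero $f\in\mathrm{Hom}(F,K)$ such that $f(r)=0$ for $r\in\ker\phi$, and $f(a)\tau(\phi b)=f(b)\tau(\phi a)$ whenever $\phi a$ and $\phi b$ commute. These are linear conditions on a finite-dimensional space. If they force $f=0$, then so do finitely many of them, given by elements $r_i$ and pairs $(a_j,b_j)$, say.

Take the presentation complex of $\langle F\mid r_i\rangle$, and for each $j$ attach the mapping cylinder of the map from a wedge of two circles that reads $a_j$ and $b_j$. Triangulate the result $P$ so that these wedges are disjoint subcomplexes, and let $Q$ consist of the wedges and all the vertices. This is a marked complex with image $H$ and with $\A(P)=0$, contrary to Proposition~\ref{marked}.
\qed

A non-zero finitely generated subgroup of $K$ maps onto $\Z$, so Theorem~\ref{main-order}(a) is proved. The argument of Burns and Hale \cite{BH} now produces left orders, and the freedom in the choice of $\tau$ lets us prescribe them on an abelian subgroup.

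\begin{corollary}\label{extend}
An ITF group $G$ is left-orderable. Moreover, every left order on an abelian subgroup $C$ of $G$ extends to a left order on $G$.
\end{corollary}

\pf
The first assertion is the case $C=1$ of the second. The given order extends to a maximal abelian subgroup containing $C$, as the latter is torsion-free. By Hahn's theorem every ordered abelian group embeds in the additive group of an ordered field. So we may take $K$ to be an ordered field and $\tau|_C$ to preserve order.

We claim that each finite $S\subseteq G\setminus\{1\}$ admits signs $\epsilon(g)=\pm1$, agreeing with the given order on $S\cap C$, such that no non-empty product of elements $g^{\epsilon(g)}$ is trivial. Use induction on $|S|$. For $S\neq\emptyset$ take $f:\langle S\rangle\to K$ from Theorem~\ref{character}. After changing its sign, $f$ is a non-negative multiple of $\tau$ on $\langle S\rangle\cap C$. Let $\epsilon(g)$ be the sign of $f(g)$ if $f(g)\neq0$, and apply the inductive hypothesis to the smaller set $S\cap\ker f$. A trivial product would have all its factors in $\ker f$, so the claim holds.

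By compactness there is such a choice of signs on the whole of $G\setminus\{1\}$. The elements $g^{\epsilon(g)}$ then form the positive cone of the required order.
\qed

\section{Free affine actions and graphs of groups}\label{sec-atf}

\noindent\textbf{Proof of Theorem~\ref{main-order}(b): }
Suppose that $G$ has a free $\beta$-affine action on a $\Lambda$-tree. Then $\ker\beta$ is ITF, and so is left-orderable by Corollary~\ref{extend}. The group $\beta(G)$ is left-orderable because it acts faithfully on the ordered set $\Lambda$, preserving the order. Thus $G$ is left-orderable, and indeed each left order on $\ker\beta$ extends lexicographically to $G$.

For the converse we recall the construction of \cite[Proposition 3.3]{OR-comb}. Given a left order on $G$, call an element of $\Lambda=\Z G$ positive if the greatest element of its support has positive coefficient. Left multiplication is an order-preserving affine action on the linear $\Lambda$-tree of positive elements. It is free, since $g\neq1$ moves the greatest element of each support.
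\qed

In a graph of groups $(\G,Y)$ we write $\partial_0e$ and $\partial_1e$ for the origin and terminus of an edge, and $\alpha_e:\G(e)\to\G(\partial_0e)$ for the edge maps, where $\G(e)=\G(\bar e)$.

\begin{theorem}\label{criterion}
The fundamental group of a graph of groups $(\G,Y)$ is ATF if and only if there are non-empty conjugation-invariant sets $\mathcal L_y$ of left orders on the vertex groups $\G(y)$ such that, for every edge $e$, the sets $\mathcal L_{\partial_0e}$ and $\mathcal L_{\partial_1e}$ pull back under $\alpha_e$ and $\alpha_{\bar e}$ to the same set of left orders on $\G(e)$.
\end{theorem}

\pf
The main theorem of Chiswell \cite{Chiswell-ro}, which extends that of Bludov and Glass \cite{BG}, says that this condition is equivalent to left-orderability of the fundamental group. Apply Theorem~\ref{main-order}(b).
\qed

\noindent\textbf{Proof of Theorem~\ref{main-free}: }
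Let $\mathcal L_y$ be the set of all left orders on $\G(y)$, which is non-empty by Theorem~\ref{main-order}(b). By Theorem~\ref{criterion} it is enough to show that every left order on $\alpha_e\G(e)$ extends to $\G(\partial_0e)$. An infinite cyclic subgroup has just two left orders, and these are induced by any left order on the vertex group and its reverse. For an abelian subgroup of $\ker\beta$, extend the order first to $\ker\beta$ by Corollary~\ref{extend}, and then to the vertex group as above.
\qed

\section{Combinations of essentially free actions}\label{sec-ess}

\subsection{Essential freeness and translation orders}

For a $\beta$-affine action put $A_g=\{x:x\in[g^{-1}x,gx]\}$. An element $g$ with no fixed point and with $A_g\neq\emptyset$ is hyperbolic, and $A_g$ is then a linear subtree \cite[\S1]{OR-affine}. In a coordinate on $A_g$ it acts as $\lambda\mapsto\beta_g\lambda+\nu_g$. The action is \emph{essentially free} if every $g\neq1$ is hyperbolic and satisfies $\beta_g\lambda-\lambda\ll|\nu_g|$ for all $\lambda\in\Lambda$, where $\lambda\ll\mu$ means that $n\lambda<\mu$ for all $n\in\Z$. This does not depend on the coordinate \cite[\S3.1]{OR-comb}.

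Equivalently, for each $g\neq1$ there is a point $x$ with
\begin{equation}\tag{E}\label{E}
x\in[g^{-1}x,gx]\qquad\text{and}\qquad\beta_g\lambda-\lambda<d(x,gx)\quad\text{for all }\lambda\in\Lambda,
\end{equation}
and then every $x\in A_g$ has this property. To see the equivalence, place the origin of the coordinate at $x$, and note that (\ref{E}) rules out a fixed point $z$. For $x$ would lie in $[z,gx]$ or in $[z,g^{-1}x]$, giving $d(x,gx)=\pm(\beta_g-1)d(x,z)$. Observe that (\ref{E}) survives any enlargement of the tree that leaves $\Lambda$ and $\beta$ unchanged.

\begin{lemma}\label{ends}
Let $G$ have an essentially free action, and let $C\neq1$ be an isometric end stabiliser. Then $C$ is abelian, its non-trivial elements have a common axis $L$, and $C$ is the setwise stabiliser of $L$. In particular $C$ is its own normaliser. If $C'$ is another such subgroup, and some non-trivial elements of $C$ and $C'$ commute, then $C=C'$.
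\end{lemma}

\pf
Let $C$ be the stabiliser of the end $\epsilon$, and let $c,c'\in C\setminus\{1\}$. A hyperbolic isometry fixes only the ends of its axis. So, after inverting $c$ or $c'$ if necessary, both translate some ray $[x,\epsilon)$ into itself. Applying (F3) to $\ker\beta$, we see that they commute and have the same axis $L$.

Suppose that $gL=L$ with $g\neq1$. Take $x$ as in (\ref{E}), and let $p$ be its projection to $L$. Since $g^{\pm1}p\neq p$, both $[x,gx]$ and $[x,g^{-1}x]$ contain $p$, so $x=p$. Thus $g^{-1}x,x,gx$ lie on $L$ in this order. Hence $g$ preserves the direction of $L$, fixes $\epsilon$, and lies in $C$. The last two assertions follow, using (F3).
\qed

The two directions on $L$ give two embeddings of $C$ in $\Lambda$ by signed translation length. The orders they induce are the translation orders of Theorem~\ref{main-ess}. From now on $T$ denotes the Bass--Serre tree of $(\G,Y)$.

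\medskip\noindent\textbf{Proof of Theorem~\ref{main-ess}, (a)$\Rightarrow$(b): }
Let $C\neq1$ be the stabiliser of an edge of $T$, and let $N$ be its normaliser in $\Gamma$. In the tree on which $\Gamma$ acts, $J=\bigcap_{1\neq c\in C}A_c$ is an $N$-invariant linear subtree. It contains the copies of the axes of $C$ that come from the two ends of the edge.

Essentially free actions are rigid: no element maps a segment properly into itself \cite[Lemma 3.5]{OR-comb}. If $g\in N$ reversed $J$, then for $x\in J$ one of the segments $[x,gx]$ and $g[x,gx]$ would contain the other, contradicting rigidity or freeness. If $g$ moved two points of $J$ in opposite directions, then $g$ or $g^{-1}$ would map the segment between them properly into itself. So the direction of motion along $J$ defines an $N$-invariant order on $C$. It is a translation order for both ends of the edge.
\qed

For the rest of the section we assume (b). We use Serre's group $\hat\Gamma$ \cite[\S5.1]{Serre}, which is generated by the vertex groups and the edges of $Y$, subject to $\bar e=e^{-1}$ and $e\alpha_{\bar e}(s)e^{-1}=\alpha_e(s)$. It contains $\Gamma$. The vertices of $T$ are the cosets $p\,\G(y)$, where $p\in\hat\Gamma$ spells a path from a base vertex to $y$. The edge from $p\,\G(\partial_0e)$ to $pe\,\G(\partial_1e)$ has stabiliser $p\,\alpha_e\G(e)p^{-1}$.

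\subsection{The ordered abelian group}

Our group $\Lambda$ will have two factors. The smaller one makes translation lengths match across edges. It takes the place of the regular embeddings of \cite{OR-comb}, which match one length at a time.

\begin{lemma}\label{small}
There are an ordered abelian group $\Lambda_0$ containing every $\Lambda_y$, and a homomorphism $\theta:\hat\Gamma\to\Aut^+(\Lambda_0)$, such that
\begin{enumerate}
\item for $g\in\G(y)$, the map $\theta_g$ extends the given dilation of $\Lambda_y$, and $\theta$ is trivial on the edge groups;
\item $\theta_g\lambda-\lambda<d(x,gx)$ for $1\neq g\in\G(y)$, $x\in A_g\subseteq X_y$ and $\lambda\in\Lambda_0$;
\item $\theta_e\,\ell(\alpha_{\bar e}s)=\ell(\alpha_es)$ for $s\in\G(e)$.
\end{enumerate}
\end{lemma}

\pf
Let $M_0$ be the direct sum of $\Q$ and the groups $\Lambda_y\otimes\Q$, ordered lexicographically in any way. Let $\G(y)$ act by its dilations on its own summand and trivially on the others. Then (a) and (b) hold in $M_0$. Regard $M_0$ as a first-order structure with $+$, $<$ and a function symbol $\theta_g$ for each element of each vertex group. Choose an elementary chain $M_0\prec M_1\prec\cdots$ in which $M_{n+1}$ is $|M_n|^+$-saturated, and let $\Lambda_0$ be its union. As $M_0\prec\Lambda_0$, each vertex group acts on $\Lambda_0$ by order-preserving automorphisms, and (a) and (b) still hold.

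Choose an orientation $E^+$ of $Y$ and let $e\in E^+$. The two ends of $e$ give the same translation orders, so $\ell(\alpha_{\bar e}s)\mapsto\ell(\alpha_es)$ determines an order-preserving isomorphism between two subgroups of $M_0$. Non-trivial divisible ordered abelian groups have quantifier elimination \cite[\S3.1]{Marker}. Hence any order-preserving isomorphism between subgroups of $M_n$ is a partial elementary map for the language $\{+,<\}$. By saturation it extends to one between subgroups of $M_{n+1}$ whose domain and range both contain $M_n$. Taking the union over $n$ gives $\theta_e\in\Aut^+(\Lambda_0)$ satisfying (c). Put $\theta_{\bar e}=\theta_e^{-1}$. The relations of $\hat\Gamma$ are respected because the edge groups act trivially.
\qed

The larger factor replaces the factor $\Z$ used in \cite{Bass} and \cite{OR-comb}, and it is what allows us to dispense with (iv). Let $\Phi$ be the free group on $E^+$, let $\pi:\hat\Gamma\to\Phi$ be the homomorphism that kills the vertex groups, and let $I$ be the augmentation ideal of $\Z\Phi$. The Magnus map $e\mapsto1+t_e$ embeds $\Z\Phi$ in a ring of non-commutative power series. Order the monomials by degree and then lexicographically, and call an element of $\Z\Phi$ positive if its least monomial has positive coefficient.

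Multiplication on either side by an element of $\Phi$ leaves the terms of lowest degree unchanged, and so preserves the order. Multiplication by an element of $I$ raises the lowest degree. Hence
\begin{equation}\label{magnus}
(w-1)\lambda<|(w-1)u|\qquad(u,w\in\Phi,\ w\neq1,\ \lambda\in I).
\end{equation}
We now put
\[
\Lambda=I\times\Lambda_0,\qquad\beta_p(\lambda_1,\lambda_0)=(\pi(p)\lambda_1,\theta_p\lambda_0)\qquad(p\in\hat\Gamma),
\]
where $\Lambda$ is ordered lexicographically with $I$ dominant. Define the \emph{height} of a vertex $v=p\,\G(y)$ of $T$ to be $m(v)=\pi(p)\in\Z\Phi$. Then $m(gv)=\pi(g)m(v)$, and differences of heights lie in $I$.

A \emph{cylinder} of $T$ is either an edge with trivial stabiliser, or the union of all the edges having a given non-trivial stabiliser. By Lemma~\ref{ends}, the stabilisers of adjacent edges are equal or meet trivially, so cylinders are subtrees.

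\begin{lemma}\label{heights}
Distinct vertices of a cylinder have distinct heights.
\end{lemma}

\pf
Suppose that two edges of a cylinder issue from $v$ and have stabiliser $C\neq1$. An element of $\Gamma_v$ carrying one to the other normalises $C$. It therefore lies in $C$, by Lemma~\ref{ends}, and the edges coincide. So a reduced path from $v$ to $w\neq v$ in a cylinder projects to a reduced path in $Y$. The latter spells $m(v)^{-1}m(w)$, which is thus non-trivial in $\Phi$.
\qed

\subsection{The tree}

\noindent\textbf{Proof of Theorem~\ref{main-ess}, (b)$\Rightarrow$(a): }
For a $\Lambda$-tree $Z$ we write $Z^*$ for the $I$-tree obtained by identifying points whose distance lies in $\Lambda_0$, and $d^*$ for its metric.

\medskip\noindent\emph{The vertex trees.}
Apply base change along $\Lambda_y\to\Lambda$ to $X_y$, and let $\bar X_y$ be the fulfilment of the result \cite[E1]{Bass}. Thus each ray towards an open end of $\bar X_y$ is isometric to $\{\lambda\in\Lambda:\lambda\geq0\}$. The action of $\G(y)$ extends to a $\beta$-affine action on $\bar X_y$, by \cite[Theorem 8(3)]{OR-affine} and \cite[Lemma 3.2]{OR-comb}. For $v=p\,\G(y)$ let $\bar X_v=p\cdot\bar X_y$ be a copy of $\bar X_y$, with $pg\cdot x=p\cdot gx$ for $g\in\G(y)$ and with metric $d(p\cdot x,p\cdot x')=\beta_pd(x,x')$.

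The group $\Gamma$ permutes the trees $\bar X_v$ by $\beta$-affine maps. By Lemma~\ref{small}(b), and since $\pi(\Gamma_v)=1$, every non-trivial element of $\Gamma_v$ satisfies (\ref{E}) in $\bar X_v$. The subset $X_v=p\cdot X_y$ maps to a single point $v^*$ of $\bar X_v^*$.

Let $f$ be an edge of $T$ at $v$. If $\Gamma_f\neq1$, let $L_{v,f}$ be its axis in $\bar X_v$, which is isometric to $\Lambda$. If $\Gamma_f=1$, enlarge $\bar X_v$ by attaching a new copy $L_{v,f}$ of $\Lambda$ at a single point of $X_v$. We do this equivariantly, which is possible because such edges are permuted freely. In both cases $L_{v,f}^*$ passes through $v^*$.

If two edges $f,f'$ at $v$ lie in the same cylinder, then $L_{v,f}=L_{v,f'}$. If they do not, then
\begin{equation}\label{star}
L_{v,f}^*\cap L_{v,f'}^*=\{v^*\}.
\end{equation}
This is clear if either stabiliser is trivial. Otherwise, since the translation lengths of $\Gamma_f$ and $\Gamma_{f'}$ lie in $\Lambda_0$, a failure of (\ref{star}) would make these groups commute, by (F3). They would then be equal, by Lemma~\ref{ends}.

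\medskip\noindent\emph{Gluing.}
By (b), all the vertices of a cylinder with edge stabiliser $C\neq1$ give the same pair of translation orders on $C$, and we can select one of the two for each cylinder in a $\Gamma$-equivariant way. Direct the lines $L_{v,f}$ so that positive elements move forwards. Direct the new lines equivariantly in any way.

For one edge $f=[v,w]$ in each orbit, identify $L_{w,f}$ with $L_{v,f}$ by a direction-preserving isometry that places $w^*$ at signed distance $m(w)-m(v)$ from $v^*$. By Lemma~\ref{small}(c), each element of $\Gamma_f$ translates the two lines by the same amount, so it commutes with this isometry. We can therefore transport the identification to the whole orbit of $f$. Since $m(gw)-m(gv)=\pi(g)(m(w)-m(v))$, the rule for signed distances then holds at every edge.

We have glued $\Lambda$-trees along closed subtrees, in the pattern of the tree $T$. By \cite[\S4]{Gui-limit} the result is a $\Lambda$-tree $X$, in which each $\bar X_v$ embeds isometrically and each segment is a finite concatenation of segments of the $\bar X_v$. It follows that $d(gx,gx')\leq\beta_gd(x,x')$ for $g\in\Gamma$, and applying this to $g^{-1}$ gives equality. So $\Gamma$ has a $\beta$-affine action on $X$ that extends the given actions.

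The lines belonging to one cylinder become a single line of $X$. The points $v^*$, for $v$ in that cylinder, are arranged on its image in $X^*$ according to their heights.

\medskip\noindent\emph{Essential freeness.}
We know (\ref{E}) for non-trivial elements that fix a vertex of $T$, so let $g$ have an axis in $T$. If the axis does not lie in one cylinder, let $v_i$ ($i\in\Z$) be the successive vertices at which it passes from one cylinder to another. If it does, let $v_i=g^iv_0$ for a vertex $v_0$ on the axis. In either case $gv_i=v_{i+k}$ for some $k\geq1$, and Lemma~\ref{heights} gives
\[
d^*(v_{i-1}^*,v_i^*)=|m(v_i)-m(v_{i-1})|>0.
\]
The segments $[v_{i-1}^*,v_i^*]$ and $[v_i^*,v_{i+1}^*]$ meet only in $v_i^*$. In the first case this follows from (\ref{star}). In the second it holds because $m(v_i)=\pi(g)^im(v_0)$ is monotone in $i$. Hence $v_0^*$ lies strictly between $g^{-1}v_0^*$ and $gv_0^*$, and
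\begin{equation}\label{long}
d^*(v_0^*,gv_0^*)=\sum_{i=1}^k|m(v_i)-m(v_{i-1})|\geq|(\pi(g)-1)m(v_0)|.
\end{equation}

Take $z\in X_{v_0}$ and let $x$ be the median of $g^{-1}z$, $z$ and $gz$. Then $x$ maps to $v_0^*$. The segments $[gz,gx]$ and $[g^{-1}z,g^{-1}x]$ map to the points $g^{\pm1}v_0^*$, and so miss $x$. As $x\in[g^{-1}z,gz]$, it follows that $x\in[g^{-1}x,gx]$.

For $\lambda=(\lambda_1,\lambda_0)$, the first coordinate of $\beta_g\lambda-\lambda$ is $(\pi(g)-1)\lambda_1$, while that of $d(x,gx)$ is $d^*(v_0^*,gv_0^*)>0$. The former is strictly smaller. This is obvious if $\pi(g)=1$, and follows from (\ref{magnus}) and (\ref{long}) otherwise. Thus $g$ satisfies (\ref{E}).
\qed

\begin{corollary}\label{cyclic}
In the situation of Theorem~\ref{main-ess}, suppose that the edge groups are cyclic. Then $\Gamma$ is $\ATF^e$ if and only if no non-trivial element of an edge group is conjugate in $\Gamma$ to its inverse.

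In particular, let $F$ be a free group, and let $u_j,v_j$ $(j\in J)$ be non-trivial elements of $F$ that are not proper powers. Then $\langle F,t_j\mid t_ju_jt_j^{-1}=v_j\ (j\in J)\rangle$ is $\ATF^e$ if and only if no $u_j$ is conjugate in this group to its inverse.
\end{corollary}

\pf
An infinite cyclic group has only two orders, so the stated condition is condition (b) of Theorem~\ref{main-ess}. It holds in every $\ATF^e$ group, by \cite[Lemma 3.5]{OR-comb}. For the last part, let $F$ act on its Cayley tree, where maximal cyclic subgroups are end stabilisers.
\qed

\section{Some examples}\label{sec-ex}

\begin{example}
Theorem~\ref{main-free} fails for abelian edge groups that are not isometric. The Hantzsche--Wendt group
\[
\langle a,b\mid ab^2a^{-1}=b^{-2},\ ba^2b^{-1}=a^{-2}\rangle
\]
is the amalgam over $\langle a^2,b^2\rangle\cong\Z^2$ of the Klein bottle groups $\langle a,b^2\rangle$ and $\langle b,a^2\rangle$. These are left-orderable, and hence ATF. The amalgam is well known not to be left-orderable: the relations are unaffected by inverting $a$ or $b$, so both could be assumed positive, and yet $(ab)^2(ba)^2=1$. By Theorem~\ref{main-order} it has no free affine action on any $\Lambda$-tree.
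\end{example}

\begin{example}
Let $u\neq1$ be an element of a free group $F$ that is not a proper power, and put $\Gamma=\langle F,s,t\mid sus^{-1}=u=tut^{-1}\rangle$. This splitting violates (iv). The normaliser of $\langle u\rangle$ is $\langle u\rangle\times\langle s,t\rangle$, so $\Gamma$ is $\ATF^e$ by Corollary~\ref{cyclic}. In any essentially free action the free group $\langle s,t\rangle$ preserves $A_u$, so its intersection with $\ker\beta$ is abelian. Hence $\Aut^+(\Lambda)$ is not soluble, and $\Lambda$ has infinite rank \cite[\S1.1]{OR-affine}.
\end{example}

\begin{example}
The implication (b)$\Rightarrow$(a) of Theorem~\ref{main-ess} fails for end stabilisers that are not isometric, where the orders are defined by the direction of motion along a line. Let $C=\langle a,b\rangle\cong\Z^2$ act on the line $\Z\times\Z$ by
\[
a(m,n)=(m+1,n+m),\qquad b(m,n)=(m,n+1).
\]
This action is essentially free, and $C$ fixes both ends. With $o=(0,0)$ we have
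\begin{equation}\label{shear}
d(ao,a^2o)-d(o,ao)=d(o,bo).
\end{equation}

Next let $C*\langle x\rangle$ act freely by isometries on a $\Z\times\Z$-tree, so that $a$ and $b$ translate a line by $(2,0)$ and $(0,1)$, and $x$ has length $(0,2)$ and an axis meeting this line in one point. Let the free group $\langle y,z\rangle$ act freely by isometries with $\ell(y)=\ell(z)=(0,1)$ and $d(A_y,A_z)=(1,0)$. Then $\ell(ax)=(2,2)=\ell(yz)$. By Bass's combination theorem \cite[3.8]{Bass}, these actions extend to a free isometric action of
\[
B=(C*\langle x\rangle)*_{ax=yz}\langle y,z\rangle\cong C*\langle y,z\rangle
\]
on a $\Z^3$-tree. Here $C$ is maximal abelian, and so is an end stabiliser. The two actions of $C$ give it the same orders, so (b) holds for the amalgam $C*_CB$.

Suppose that an essentially free $\beta$-affine action on a $\Lambda$-tree extends both the first action of $C$ and this action of $B$. Let $\delta\in\Lambda$ be the image of $\ell(b)=\ell(y)=\ell(z)$, and let $\Delta=\{\lambda:\lambda\ll\delta\}$. The elements $g$ with $(\beta_g-1)\Lambda\subseteq\Delta$ form a subgroup. By (\ref{E}) it contains $b$, $x$, $y$ and $z$, and hence also $a=yzx^{-1}$. Now (\ref{shear}) gives $d(o,bo)\in\Delta$. But $d(o,bo)$ and $\delta$ are both displacements of points of $A_b$, so they differ by an element of $(\beta_b-1)\Lambda\subseteq\Delta$. This gives $\delta\in\Delta$, which is absurd.
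\end{example}

The last example concerns the extension of prescribed actions, and its edge group has rank two. We have not been able to decide whether Corollary~\ref{cyclic} remains true for cyclic end stabilisers that are not isometric. In that case Theorem~\ref{main-free} gives a free affine action, but not an essentially free one.

\end{document}
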